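\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Ranked enumeration of MSO logic on words and trees\\ with optimal delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
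Bourhis, Grez, Jachiet and Riveros showed that the answers of an MSO query on a word can be listed in the order of an MSO cost function with linear preprocessing and logarithmic delay. Gawrychowski, Manea and Schmid later obtained output-linear delay with high probability, for the first polynomially many answers.

We give a deterministic algorithm with linear preprocessing and worst-case output-linear delay. It lists all the answers, uses polynomial space, and works over every ordered abelian group. It also applies to trees, and to ambiguous transducers in which an answer costs as much as its cheapest run. When an unambiguous transducer $\T$ with $t$ distinct costs is given together with the word or tree $w$, we obtain preprocessing $O(|\T|\cdot|w|)$ and a delay that exceeds output-linear by an additive $O(\log t)$. This term is necessary if the group is a black box, and it vanishes for polynomially bounded integer costs.
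\end{abstract}

\section{Introduction}

A query in monadic second-order logic (MSO) can have exponentially many answers on a word or a tree of size $n$. Nevertheless, after $O(n)$ preprocessing the answers can be enumerated with \emph{output-linear delay}: producing an answer $\sigma$ takes time proportional to its size $\sz\sigma$~\cite{Bagan,ABJM}. Both bounds are optimal, but the user has no say in the order. We show that the same bounds hold when the answers must come by increasing cost.

Bourhis, Grez, Jachiet and Riveros~\cite{BGJR} formalized this ranked problem with MSO cost functions over an ordered abelian group or, equivalently, with unambiguous cost transducers. On words they achieved linear preprocessing and delay $O(\sz\sigma\log n)$. The best bounds that we know of are those of Gawrychowski, Manea and Schmid~\cite{GMS}. Their deterministic algorithm has delay $O(\sz\sigma+\min\{\log i,\log n\})$ for the $i$-th answer, and their randomized algorithm has output-linear delay with high probability. The memory of both grows with the number of answers produced, so both are stated for the first polynomially many answers only.

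Less is known beyond unambiguous transducers on words. For ambiguous automata over semirings such as the tropical one, Doleschal et al.~\cite{DKMP} obtain polynomial delay. On trees, Amarilli et al.~\cite{ABCM} obtain delay $O(\log i)$ when all free variables are first-order, and Eppstein and Kurz~\cite{EK} find the $k$ best solutions, in implicit form, in time $O(n+k\log n)$. These two results allow weights that are supplied with the data, which MSO cost functions do not. Lohrey~\cite{Lohrey} obtains constant delay on compressed words for a different kind of ranking, namely MSO-definable orders on tuples of positions.

Our algorithm takes two ideas from~\cite{GMS}. All costs are small integer combinations of a few group elements, and answers can be selected in batches of doubling size using the work of Eppstein~\cite{Eppstein} and Frederickson~\cite{Frederickson}. We add three ingredients. First, we replace the costs by integers once, by the deterministic method of Frank and Tardos~\cite{FT}. Second, we abandon the batches after polynomially many answers. These answers pay for a dynamic program over exact costs, which lists the remaining ones without further memory. Third, we describe the answers by a grammar of linear size in which every answer has a single short derivation, however many runs produce it.

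\head{Contributions.}
\textbf{(i)} For MSO cost functions we obtain linear preprocessing and output-linear delay deterministically, for all answers, and in polynomial space. \textbf{(ii)} The same bounds hold on trees with free set variables, and without the unambiguity hypothesis (Theorems~\ref{thm:main} and~\ref{thm:fixed}). \textbf{(iii)} For an unambiguous transducer given as input, we keep the preprocessing time of~\cite{BGJR} and determine the optimal overhead in the delay (Theorem~\ref{thm:combined}).

\head{Organization.}
Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:mso} states the results. Section~\ref{sec:algo} gives the algorithm in terms of a data structure that we call an option index. Sections~\ref{sec:fixed} and~\ref{sec:unamb} implement it for fixed and for unambiguous transducers, and Section~\ref{sec:concl} concludes. The appendices contain applications and the deferred proofs.

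\section{Preliminaries}\label{sec:prelim}

\head{Words and trees.}
A tree $w$ is rooted, ordered and labelled by a finite alphabet $\Sigma$, and each node has at most two children. Its nodes are numbered $1,\dots,n$ in preorder, where $n=|w|$. A nonempty word is a tree in which no node has two children. MSO formulas can use the labels, the child relations and the ancestor order.

An assignment $\sigma$ maps each variable of a finite set $\Gamma$ to a set of nodes, a singleton in the case of a first-order variable. The \emph{mark} of a node is the set $X\subseteq\Gamma$ of variables that contain it, and the node is \emph{marked} if $X\neq\emptyset$. The encoding $\enc(\sigma)$ lists the pairs $(X,v)$ for the marked nodes $v$ in increasing order. We write $\sz\sigma$ for the number of marked nodes plus one.

\head{Ordered groups.}
Throughout, $(\G,+,0,\le)$ is an abelian group with a translation-invariant total order. We adjoin a largest element $\infty$ that absorbs addition. A rooted tree with keys is \emph{heap-ordered} if no key is smaller than the key of its parent.

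\head{Enumeration algorithms.}
We use a deterministic word RAM. Unless stated otherwise, its registers have logarithmic length. A mark occupies one register. So does a group element, and such elements can only be added, subtracted and compared, at unit cost. Space is the size of the address range in use, and large tables are initialized lazily in constant time~\cite[Exercise~2.12]{AHU}.

After its preprocessing, a ranked enumeration algorithm writes $\#\enc(\sigma_1)\#\cdots\#\enc(\sigma_k)\#$ and stops at once. Here $\sigma_1,\dots,\sigma_k$ are all the answers, without repetition and by nondecreasing cost. The \emph{delay} of $\sigma_i$ is the time between the two separators around it. In~\cite{BGJR} the delay is divided by the size of the answer, so our delay $O(\sz\sigma)$ is constant delay in the terms of that paper.

\head{Tools.}
We use three published results, all deterministic.
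\begin{itemize}
\item[(S)] \emph{Selection}~\cite{Frederickson}. Given the root of a heap-ordered tree of bounded degree and constant-time access to children, the $B$-th smallest key can be found in time $O(B)$. (The binary case gives the general one by sorting siblings. Ties are broken by order of discovery, and missing nodes have key $\infty$.)
\item[(I)] \emph{Integer sorting}~\cite{KR}. For $b\ge\log m$, one can sort $k$ integers of $b$ bits in time $O(m+k+k\log(b/\log m))$, with $O(b)$-bit keys held in single registers and tables of size $2^{O(b)}$. (Each pass halves the key length in time $O(k)$, until counting sort applies.)
\item[(H)] \emph{Path heaps}~\cite[Section~3.2]{Eppstein}. Given a rooted forest with keys, one can build in linear total time, for every vertex $x$, a heap-ordered tree $H(x)$ of bounded degree on the vertices of the path from $x$ to its root. These trees share their memory.
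\end{itemize}
The algorithms (S) and (H) only compare keys.

\section{MSO cost functions}\label{sec:mso}

A \emph{weighted MSO formula}~\cite{BGJR} is, up to equivalence, a finite sum $\alpha$ of terms $[\psi\mapsto g]$ and $\Sigma z.\,[\psi\mapsto g]$, with $\psi$ in MSO and $g\in\G$. The first term is worth $g$ if $\psi$ holds and $0$ otherwise. The second contributes $g$ once for each node $z$ that satisfies $\psi$.

We also allow variables to be projected away. Take an MSO formula $\varphi(\bar X,\bar Y)$ and a weighted formula $\alpha(\bar X,\bar Y)$. An \emph{answer} on $w$ is an assignment $\sigma$ of $\bar X$ that satisfies $\exists\bar Y.\,\varphi$, and its cost is
\[
\min\{\alpha(w,\sigma,\sigma') \mid (w,\sigma,\sigma')\models\varphi\}.
\]
The problem RANK-ENUM$[\varphi,\alpha]$ asks for a ranked enumeration of the answers. The problem of~\cite{BGJR} is the case where $w$ is a word and $\bar Y$ is empty.

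\begin{example}
Let $\bar X=(x,y)$ select a factor of a word. Let $\varphi$ say that the sets $(Y_a)_{a\in\Sigma}$ relabel this factor into a word of a given regular language, and let $\alpha$ count the positions whose letter has changed. Then the factors are ranked by their Hamming distance to the language. Each is listed once, although it may have exponentially many relabellings.
\end{example}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\Sigma$, $\G$, $\varphi$ and $\alpha$. On words and on trees, RANK-ENUM$[\varphi,\alpha]$ can be solved deterministically with preprocessing time $O(n)$, delay $O(\sz\sigma)$ for every answer $\sigma$, and space $n^{O(1)}$.
\end{theorem}

Appendix~\ref{app:appl} applies it to document spanners and to structures of bounded treewidth.

The proof goes through automata. A \emph{cost transducer} $\T=(Q,\Delta,\kappa,I)$ has states $Q$, a set $\Delta$ of transitions $(q,a,X,q_1\cdots q_r)$ with $0\le r\le2$, costs $\kappa\colon\Delta\to\G$, and a partial map $I\colon Q\to\G$. Its size is $|\T|=|Q|+|\Delta|$. A \emph{run} on $(w,\sigma)$ gives a state to each node, subject to two conditions: $I$ is defined on the state of the root, and at each node the state, the label, the mark and the states of the children form a transition. The cost of the run is the sum of the costs of its $n$ transitions and of the value of $I$ at the root.

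An \emph{answer} is an assignment that has a run, and its cost is the least cost of such a run. We call $\T$ \emph{unambiguous} if no pair $(w,\sigma)$ has two runs. The word transducers of~\cite{BGJR,GMS} are unambiguous transducers in this sense, once an unmarked end symbol is appended to carry the final cost.

\begin{proposition}\label{prop:logic}
For all $\varphi$ and $\alpha$ there is a cost transducer with the same answers and costs. It is unambiguous if $\bar Y$ is empty.
\end{proposition}

For words and empty $\bar Y$ this is in~\cite{BGJR}. Appendix~\ref{app:logic} proves the general case. Theorem~\ref{thm:main} therefore follows from the next statement.

\begin{theorem}\label{thm:fixed}
For every fixed cost transducer, ambiguous or not, ranked enumeration is possible with preprocessing time $O(n)$, delay $O(\sz\sigma)$ and space $n^{O(1)}$.
\end{theorem}

In the problem RANK-ENUM-T, an unambiguous $\T$ is part of the input. Put $m=|\T|\cdot|w|$. On words, the bounds of~\cite{BGJR} are preprocessing $O(m)$ and delay $O(\sz\sigma\log m)$. In the next theorem no hidden constant depends on $\T$.

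\begin{theorem}\label{thm:combined}
Consider RANK-ENUM-T on words or trees, and let $t\ge2$ bound the number of distinct costs in $\T$.
\begin{itemize}
\item[(a)] If the costs are integers of absolute value $m^{O(1)}$, or lexicographically ordered tuples of a fixed number of such integers, it can be solved with preprocessing $O(m)$, delay $O(\sz\sigma)$ and space $m^{O(1)}$.
\item[(b)] Over any $\G$, it can be solved with preprocessing $O(m)$ and delay $O(\sz\sigma+\log t)$, using space $m^{O(t^3)}$ and registers of $O(t^3\log m)$ bits.
\item[(c)] If a nontrivial $\G$ is accessed only through its operations, every algorithm with preprocessing $O(m)$ has delay $\Omega(\log t)$ on some input whose answers all have $\sz\sigma=2$, whatever the register length.
\end{itemize}
\end{theorem}

The exponent of the space bound in Theorem~\ref{thm:main} depends on the query, and projection takes a minimum. The next proposition, proved in Appendix~\ref{app:limits}, gives a reason for each. Call a Subset Sum instance with $N$ items \emph{$c$-short} if its numbers have at most $cN$ bits.

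\begin{proposition}\label{prop:limits}
(a) Suppose that Theorem~\ref{thm:main} holds for words and empty $\bar Y$ with space $O(n^C)$, where $C$ is an absolute constant. Then for all $c$ and $\varepsilon>0$, $c$-short Subset Sum can be solved in time $2^{N/2}N^{O(1)}$ and space $O(2^{\varepsilon N})$.

(b) Under the Exponential Time Hypothesis, Theorem~\ref{thm:main} fails if the cost of an answer is a maximum over $\bar Y$, already for words and $\G=\Z$.
\end{proposition}

For comparison, the classical space bound at time $2^{N/2}$ is $2^{N/4}$~\cite{SS}, and a recent preprint gives $2^{N/5}$ with randomization~\cite{OAI}.

\section{Ranked enumeration algorithm}\label{sec:algo}

We first reduce the costs to integers and specify the option index. We then give two ways of listing answers, one for the start of the enumeration and one for the rest, and combine them.

\head{Integer costs.}
The following is the theorem of Frank and Tardos~\cite{FT}, stated for ordered groups. Fischer, Polak and Schmidt~\cite{FPS} checked that over the reals it needs only additions and comparisons. Appendix~\ref{app:FT} gives the argument for any $\G$.

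\begin{lemma}\label{lem:FT}
Given $g\in\G^t$ and $N\ge2$, one can compute in time $(t\log N)^{O(1)}$ a vector $z\in\Z^t$, with entries of $O(t^3+t^2\log N)$ bits, such that $c\cdot g$ and $c\cdot z$ have the same sign for all $c\in\Z^t$ with $\sum_i|c_i|\le N$.
\end{lemma}

Apply the lemma to the costs of $\T$ with $N=2(n+1)$, and replace each $g_i$ by $z_i$. A run sums $n+1$ costs, so every comparison between two runs on $w$ is preserved. Hence the order of the answers is preserved too. We call this step \emph{rounding}.

\head{Cost grammars.}
A \emph{cost grammar} has a set $S$ of constant size, a start symbol $A_0$, and an acyclic collection of productions $\pi\colon A\to B_1\cdots B_r$ with $0\le r\le2$. Different productions may have the same two sides. Each production has a table $M_\pi\colon S^{r+1}\to\G\cup\{\infty\}$. A \emph{derivation} of $A$ is a term $d=\pi(d_1,\dots,d_r)$ in which $d_i$ is a derivation of $B_i$. Its value is the vector
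\[
\val_d(p)=\min_{p_1,\dots,p_r\in S}\Big(M_\pi(p,p_1,\dots,p_r)+\sum_i\val_{d_i}(p_i)\Big),\qquad p\in S.
\]
We identify $d$ with the sequence of its productions in preorder, and write $|d|$ for its length. A \emph{solution} is a derivation of $A_0$ for which $\cost(d)=\min_p\val_d(p)$ is finite.

The grammar comes with a parameter $m\ge2$. We require that all derivations have length $O(m)$, that productions have distinct names among the first $m^{O(1)}$ integers, and that the grammar can be written out in time $m^{O(1)}$. It is a \emph{$b$-bit} grammar, where $b\ge\log m$, if its finite table entries are integers of at most $b$ bits. All finite values then have $O(b)$ bits.

\head{The option index.}
Let $\beta_A(p)$ be the minimum of $\val_d(p)$ over the derivations of $A$, and let $\beta_\pi(p)$ be the minimum over those that begin with $\pi$. For a vector $\gamma\in(\G\cup\{\infty\})^S$, put
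\[
\key_\gamma(\pi)=\min_p\big(\gamma(p)+\beta_\pi(p)\big).
\]
An \emph{option index} is a read-only structure that stores the vectors $\beta_A$. For every $A$ and $\gamma$, it also gives access to a heap-ordered tree $\Opt(A,\gamma)$ of bounded degree, with exactly one node for each production of $A$ whose key is finite. Access is as follows.
\begin{itemize}
\item[(O1)] A node is a record of constant size that yields the name, sides, table and key of its production in constant time. The root is found, or the tree is reported empty, in constant time.
\item[(O2)] The children of a node are computed from its record in time $O(m)$. Over any ancestor-closed set of $j$ nodes, these times add up to $O(j)$.
\end{itemize}
For the rest of this section we assume that an option index is available.

\head{The tree of solutions.}
The next lemma adapts Lawler's partitioning scheme~\cite{Lawler}. As in the $n$-best-strings algorithm of Mohri and Riley~\cite{MR}, a partial solution carries a vector of costs.

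\begin{lemma}\label{lem:tree}
The solutions can be arranged in a tree that is heap-ordered by cost, where each solution has a handle that records its cost. The handle of the root is found in constant time. Expanding a handle yields its solution and the handles of the children, in time $O(m)$ and without changing existing memory. Expanding all members of an ancestor-closed set $D$ takes time $O(\sum_{d\in D}|d|)$.
\end{lemma}

\begin{proof}
Derivations are built in preorder by a procedure $\textsc{Build}(A,\gamma)$, first called with $A_0$ and the zero vector. It chooses a node $\pi\colon A\to B_1\cdots B_r$ of $\Opt(A,\gamma)$. For $i=1,\dots,r$, it then obtains $d_i$ and $\val_{d_i}$ from $\textsc{Build}(B_i,\gamma_i)$, where
\[
\gamma_i(p_i)=\min_{p,\,(p_h)_{h\ne i}}\Big(\gamma(p)+M_\pi(p,p_1,\dots,p_r)+\sum_{h<i}\val_{d_h}(p_h)+\sum_{h>i}\beta_{B_h}(p_h)\Big).
\]
It returns $\pi(d_1,\dots,d_r)$ and its value. The arguments $(A,\gamma)$ of a call depend only on the sequence $u$ of earlier choices, so we write $\Opt_u$ for $\Opt(A,\gamma)$.

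For every derivation $e$ of $A$, the least cost of a derivation of $A_0$ that begins with $ue$ is $\min_p(\gamma(p)+\val_e(p))$. This holds for the first call. It passes to the call for $B_i$ because the derivations of the $B_h$ with $h>i$ can be chosen freely and $+$ distributes over $\min$. Hence $\key_\gamma(\pi)$ is the least cost of a derivation of $A_0$ that begins with $u\pi$, and the possible outcomes of \textsc{Build} are exactly the solutions.

Call a choice \emph{greedy} if it is the root of its option tree. Let $\gr(u\pi)$ be the solution that continues $u\pi$ greedily. A greedy choice does not change the least attainable cost, so the cost of $\gr(u\pi)$ is the key of $\pi$ in $\Opt_u$.

The root of our tree is the solution whose choices are all greedy. Any other solution is $\gr(u\pi)$, where $\pi$ is its last non-greedy choice. Its parent is $\gr(u\pi')$, where $\pi'$ is the parent of $\pi$ in $\Opt_u$. Passing to the parent does not increase the cost, and it decreases the sum of the depths of the choices. So we have a heap-ordered tree.

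The handle of $d=\pi_1\cdots\pi_k$ is the backward-linked list of the records $\pi_1,\dots,\pi_j$, where $j$ is the last non-greedy position, and $j=1$ for the root. The children of $d$ are the solutions $\gr(\pi_1\cdots\pi_{i-1}\pi)$ in which $i\ge j$ and $\pi$ is a child of $\pi_i$ in its option tree. To expand the handle, run \textsc{Build} with the $j$ stored choices and then greedily, extending the list. Then compute the children of $\pi_j,\dots,\pi_k$. Each new handle takes one new list cell. Since $\pi_{j+1},\dots,\pi_k$ are roots, (O2) bounds the time by $O(|d|+m)=O(m)$.

Finally, let $D$ be ancestor-closed. The children of the node $\pi$ of $\Opt_u$ are computed only when $\gr(u\pi)$ is expanded. For each $u$, the set $\{\pi\mid\gr(u\pi)\in D\}$ is ancestor-closed in $\Opt_u$. These sets have total size at most $\sum_{d\in D}|d|$, so (O2) gives the last claim.
\end{proof}

\head{Listers.}
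We work with amortized bounds until the end of the section. Fix an integer $\lambda$ with $1\le\lambda=O(m)$, and call $\ell(d)=|d|+\lambda$ the \emph{mass} of $d$. A \emph{lister} emits all solutions $d_1,\dots,d_k$, without repetition and by nondecreasing cost. Let $\tau_i$ be the time at which it has emitted $d_i$, let $\tau_{k+1}$ be its halting time, and let $\tau_0=0$. Put $L_i=\ell(d_1)+\dots+\ell(d_i)$ and $L_{k+1}=L_k$. The lister is
\begin{itemize}
\item \emph{$P$-fast} if $\tau_i=O(P+L_i)$ for all $i\le k+1$;
\item \emph{$R$-steady} if $\tau_j-\tau_i=O(R+L_j-L_i)$ for all $0\le i<j\le k+1$.
\end{itemize}
An $R$-steady lister is $R$-fast. Our first lister starts quickly, but its memory keeps growing.

\begin{lemma}\label{lem:batch}
(a) For a $b$-bit grammar with $\log(b/\log m)=O(\lambda)$, there is an $m$-fast lister whose first $T$ steps use space $O(T)+2^{O(b)}$.

(b) Over any $\G$, if $P\ge m$ and $\log P=O(\lambda)$, there is a lister with $\tau_i=O(m+L_i)$ whenever $L_{i-1}<P$. Its first $T$ steps use space $O(T)$.
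\end{lemma}

\begin{proof}
Pad the expansion of each solution $d$ with idle steps so that it takes at least $\ell(d)$ steps, and call the number of steps the \emph{work} of $d$. By Lemma~\ref{lem:tree}, the work of one solution is $O(m)$, and the work of an ancestor-closed set is proportional to its mass.

We proceed in rounds $r=0,1,\dots$ with budget $B=2^rm$. Between rounds, the emitted solutions are exactly the expanded ones, and we keep the set $F$ of unexpanded handles. Each round will expand solutions of total work at most $B+O(m)$, so $|F|=O(B)$.

Consider the following implicit tree. Each solution $d$ not yet emitted contributes a path with one vertex for each step of its expansion, and all these vertices have key $\cost(d)$. If a step creates a handle, its vertex has the first vertex of the corresponding path as an additional child. The first vertices of the paths for $F$ are linked into a binary heap, in time $O(|F|)$. This tree is heap-ordered and has degree at most four. The children of a vertex are found by running one step of a suspended expansion. So (S) gives the $B$-th smallest key $\theta$ in time $O(B)$. We then discard these trial expansions.

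Among the solutions not yet emitted, those of cost below $\theta$ have total work less than $B$. If $\theta<\infty$, those of cost at most $\theta$ have total work at least $B$. Starting from $F$, expand all solutions of cost below $\theta$. Then expand available handles of cost $\theta$ until the work of the round reaches $B$ or none remains. The work is at most $B+O(m)$, and it is at least $B$ unless no solution is left. All unexpanded solutions cost at least $\theta$, so we may sort the $O(B/\lambda)$ new solutions and emit them.

In case (a), sorting by (I) takes time $O(B)$, so round $r$ ends at time $O(2^rm)$. For $r\ge1$, the solutions emitted before round $r$ form an ancestor-closed set of work at least $2^{r-1}m$, and hence of mass $\Omega(2^rm)$. This proves (a). In case (b) we use mergesort. If $L_{i-1}<P$, then $B=O(P)$ up to time $\tau_i$, and sorting takes time $O((B/\lambda)\log P)=O(B)$ as before.
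\end{proof}

Our second lister starts slowly, but its memory is bounded.

\begin{lemma}\label{lem:sweep}
A $b$-bit grammar has a $2^{O(b)}$-steady lister that uses space $2^{O(b)}$.
\end{lemma}

\begin{proof}
Since $|S|$ is constant, there are $2^{O(b)}$ possible values $v$ of derivations. Write out the grammar, and build bottom-up a grammar without tables whose symbols are pairs $(A,v)$. For each $\pi\colon A\to B_1\cdots B_r$ and each tuple of symbols $(B_i,v_i)$ already created, compute the value $v$ that $\pi$ gives to $v_1,\dots,v_r$. Then add a copy $(A,v)\to(B_1,v_1)\cdots(B_r,v_r)$ of $\pi$. The derivations of $(A,v)$ correspond bijectively to the derivations of $A$ with value $v$, and every symbol created has one. Sort the symbols $(A_0,v)$ for which $\min_pv(p)$ is finite by this minimum. All of this takes time and space $2^{O(b)}$.

For each such symbol in turn, list its derivations lexicographically. To pass from $d$ to its successor $d'$, find the last production of $d$ that is not the last one of its symbol. Replace it by the next one, and complete the derivation with the first production of each symbol that is needed. This takes time $O(|d|+|d'|)$ and reuses $O(m)$ space.
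\end{proof}

Two listers may order equal costs differently, and exponentially many solutions may have the same cost. We can still switch from one to the other.

\begin{lemma}\label{lem:relay}
Let $m\le P\le R$. Let $\E_1$ be a lister with $\tau_i=O(m+L_i)$ whenever $L_{i-1}<P$, and let $\E_2$ be $P$-fast and $R$-steady. Then there is an $m$-fast and $R$-steady lister. It runs $\E_1$ for $O(P)$ steps, runs $\E_2$ at most once, and needs additional space $Pm^{O(1)}$.
\end{lemma}

\begin{proof}
Run $\E_1$ until it halts or has emitted mass at least $P$. Both this mass and the time are $O(P)$. Store the emitted solutions in a trie whose nodes are lazily initialized tables indexed by production names, so that inserting or looking up $d$ takes time $O(|d|)$. If $\E_1$ has not halted, run $\E_2$ from its beginning and suppress the solutions found in the trie. The others cost at least as much as those in the trie, so the result is a lister.

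When $d_i$ is emitted in the second stage, or the lister halts there with $i=k+1$, we have $L_i\ge P$ and $\E_2$ has produced mass at most $L_i$. The time so far is thus $O(P+L_i)=O(L_i)$. Between $\tau_i$ and $\tau_j$, at most $O(P)$ steps belong to the first stage, and $\E_2$ produces mass at most $L_j-L_i+O(P)$. This gives steadiness.
\end{proof}

Applying Lemma~\ref{lem:relay} to Lemmas~\ref{lem:batch}(a) and~\ref{lem:sweep}, with $P=R=2^{O(b)}$, gives the following.

\begin{proposition}\label{prop:core}
A $b$-bit grammar with an option index and with $\log(b/\log m)=O(\lambda)$ has an $m$-fast and $2^{O(b)}$-steady lister that uses space $2^{O(b)}$.
\end{proposition}

\head{Worst-case delay.}
Say that the grammar \emph{represents} $(\T,w)$ if $n=O(m)$ and there is a cost-preserving bijection $d\mapsto\sigma$ from solutions to answers with two properties: $|d|=O(\sz\sigma)$, and the pairs of $\enc(\sigma)$ can be read off $d$, in some order, in time $O(|d|)$. Buffering is a standard way to make amortized delay worst-case~\cite{CS}. Steadiness lets us keep the buffer small.

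\begin{lemma}\label{lem:buffer}
Let the grammar represent $(\T,w)$, and let $R\ge m$. An $m$-fast and $R$-steady lister yields a ranked enumeration algorithm with preprocessing $O(m)$, delay $O(\sz\sigma+\lambda)$ and additional space $O(R)$.
\end{lemma}

\begin{proof}
First we make the lister emit encodings, each together with its mass. Hold solutions back until their mass reaches $m$ or the lister halts. Sort all pairs $(X,v)$ of this group by $v$ with one counting sort, hand them back to their answers, and emit the answers. A group has mass $O(m)$ and takes time $O(m)$, and all groups but the last have mass at least $m$. So the lister remains $m$-fast and $R$-steady. Let $C$ be a constant that is valid in both bounds.

Let the lister write into a queue. To \emph{advance} it by $x$ means to run it for $x$ steps, stopping early if it has halted or the queue holds mass at least $R$. The preprocessing advances it by $Cm$. In round $j$ we run the lister until the queue is nonempty and remove $d_j$. We then advance the lister by $C\ell(d_j)$ and print the answer. The queue always has mass at most $R+O(m)$.

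Let $T_j$ be the number of steps that the lister has made by the end of round $j$, where round $0$ is the preprocessing. We claim that
\begin{equation}\label{eq:inv}
\tau_h\le T_j+C(L_h-L_j)\qquad\text{for } j<h\le k+1.
\end{equation}
This is clear if the lister has halted. If the last advance was complete, it follows from fastness for $j=0$, and by induction from $T_j\ge T_{j-1}+C\ell(d_j)$ for $j>0$. Otherwise the queue holds $d_{j+1},\dots,d_i$ with $L_i-L_j\ge R$, and $\tau_i\le T_j$. This settles $h\le i$. For $h>i$, steadiness gives
\[
\tau_h\le\tau_i+C(R+L_h-L_i)\le T_j+C(L_h-L_j).
\]
By~\eqref{eq:inv}, round $j$ waits at most $C\ell(d_j)$ steps for $d_j$, so it takes time $O(\ell(d_j))$. Also $\tau_{k+1}\le T_k$, so we know in round $k$ that the enumeration is over.
\end{proof}

\section{The implementation for a fixed transducer}\label{sec:fixed}

In this section we prove Theorem~\ref{thm:fixed}. We show that every small grammar has an option index, and then construct a small grammar.

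\begin{lemma}\label{lem:index}
For an $O(\log m)$-bit grammar given explicitly in size $O(m)$, an option index can be built in time $O(m)$.
\end{lemma}

\begin{proof}
Compute all $\beta_\pi$ and $\beta_A$ bottom-up. For each $A$ and $p\in S$, list the productions $\pi$ of $A$ with $\beta_\pi(p)<\infty$ by nondecreasing $\beta_\pi(p)$. A single application of (I) sorts all these lists in time $O(m)$.

Given $\gamma$, consider the merge of the lists of $A$ with $\gamma(p)<\infty$. In it the entries $(\pi,p)$ are ordered by $\gamma(p)+\beta_\pi(p)$, then by $p$, then by position in the list. The first entry of $\pi$ has value $\key_\gamma(\pi)$, and we can tell from $\gamma$ and $\beta_\pi$ in constant time whether an entry is the first. Let $\Opt(A,\gamma)$ be the path formed by the first entries. A record holds $\gamma$ and one cursor for each list, and its child is found by continuing the merge. Every entry before the $(j+1)$-th node belongs to one of the first $j$ productions, so there are at most $j|S|$ such entries. This gives (O2).
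\end{proof}

\head{Hierarchies.}
Consider a tree that may have dangling edges, in which each vertex meets at most three edges in all. A \emph{piece} is a connected set $P$ of vertices, and $\partial P$ is the set of edges with exactly one end in $P$. A \emph{hierarchy} splits the tree into two pieces by cutting an edge, and continues recursively down to single vertices. We recall a standard construction.

\begin{lemma}\label{lem:split}
Such a tree with $k$ vertices and at most three dangling edges has a hierarchy of depth $O(\log(k+1))$ in which $|\partial P|\le4$ for all pieces. It is found in time $O(k\log(k+1))$.
\end{lemma}

\begin{proof}
If $|\partial P|\le3$ and $|P|\ge2$, cut off the largest branch at a centroid of $P$. Both parts have at most $3|P|/4$ vertices and at most four boundary edges. If $|\partial P|=4$, the subtree that connects the four boundary edges has two branching vertices. Cutting an edge between them leaves three boundary edges on each side. So sizes shrink by a factor $3/4$ every two levels, and each level takes time $O(k)$.
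\end{proof}

\head{Blocks.}
A single hierarchy on $w$ would give a grammar of size $O(n\log n)$. We save the logarithm by sharing small subtrees, as in the Four Russians method.

Attach a dangling edge above the root of $w$, and let $s\ge1$. Going bottom-up, select a node when it is connected to at least $s$ nodes of its subtree, itself included, through nodes not yet selected. At most $n/s$ nodes are selected. Close the selected set under lowest common ancestors, which at most doubles it. The \emph{blocks} are the selected nodes and the components that remain when they are removed. There are $O(1+n/s)$ blocks of at most $s$ nodes each, and they are found in linear time. A component has at most one boundary edge going down, since otherwise it would contain the lowest common ancestor of two selected nodes. So every block has at most three boundary edges.

The \emph{type} of a block lists the labels and arities of its nodes in preorder, with a placeholder for each downward boundary edge. It can be coded by an integer below $c^{s+2}$, where $c$ depends only on $\Sigma$. We take $s=\max\{1,\lfloor\frac12\log_cn\rfloor\}$, so that there are $O(\sqrt n)$ types. Apply Lemma~\ref{lem:split} to the tree obtained by contracting the blocks, which gives the \emph{top} hierarchy. Apply it also once to each type that occurs. This takes time $O(n)$. We regard top pieces as sets of nodes of $w$.

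\head{The grammar.}
Write the state of each node on the edge above it. The cost of a node is then determined by its label, its mark and the states on its edges, and it is $\infty$ if these do not form a transition. Let $P$ be a piece, $\sigma$ a marking of its nodes and $p\in Q^{\partial P}$. Let $f_P(\sigma,p)$ be the least total cost of the nodes of $P$, over all choices of states on its inner edges. We embed each $Q^{\partial P}$ in $S=Q^4$ by listing the edges in preorder and padding. All table entries not defined below are $\infty$.

Suppose that $P'$ splits into $P_1$ and $P_2$. If $p_1\in Q^{\partial P_1}$ and $p_2\in Q^{\partial P_2}$ agree on the cut edge, let $p_1\bowtie p_2$ be the states that they give to $\partial P'$. Then
\begin{equation}\label{eq:join}
f_{P'}(\sigma,p')=\min_{p_1\bowtie p_2=p'}\big(f_{P_1}(\sigma,p_1)+f_{P_2}(\sigma,p_2)\big).
\end{equation}
Now let $P'\subseteq P$ be pieces of the same hierarchy, possibly equal. Let $E_{P,P'}(p,p')$ be the least total cost of the nodes of $P\setminus P'$, all unmarked, when $\partial P$ carries $p$ and $\partial P'$ carries $p'$. It is $\infty$ if $p$ and $p'$ disagree on an edge. If $\sigma$ marks only nodes of $P'$, then
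\begin{equation}\label{eq:skip}
f_P(\sigma,p)=\min_{p'}\big(E_{P,P'}(p,p')+f_{P'}(\sigma,p')\big).
\end{equation}
The tables $f_P(\emptyset,\cdot)$ are computed bottom-up by~\eqref{eq:join}. Starting from $E_{P,P}$, each further table takes constant time, by
\[
E_{P,P_1}(p,p_1)=\min_{p_2}\big(E_{P,P'}(p,p_1\bowtie p_2)+f_{P_2}(\emptyset,p_2)\big)
\]
and the symmetric rule for $P_2$.

The symbols of the grammar are $A_0$ and the pieces of all hierarchies. Each pair $P'\subseteq P$ in a hierarchy contributes the following productions.
\begin{enumerate}
\item If $P'$ splits into $P_1$ and $P_2$: a production $P\to P_1P_2$ with table $E_{P,P'}(p,p_1\bowtie p_2)$.
\item If $P'$ is a block, that is, a leaf of the top hierarchy: a production $P\to U$ with table $E_{P,P'}$, where $U$ is the root piece of the type of $P'$.
\item If $P'$ is a single node of a type: for each mark $X\ne\emptyset$, a production with empty right side. Its table is~\eqref{eq:skip} for the marking that puts $X$ on this node.
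\end{enumerate}
The symbol $A_0$ has two productions. One leads to the root of the top hierarchy and charges $I(q)$ for the state $q$ on the dangling edge. The other has an empty right side and charges the cost of the empty assignment.

\begin{lemma}\label{lem:grammar}
This grammar is built in time $O(n)$ and represents $(\T,w)$ with $m=n+1$.
\end{lemma}

\begin{proof}
There are $O(n/s)$ top pieces, each with $O(\log n)$ ancestors, and so $O(n)$ pairs in the top hierarchy. The types have $O(\sqrt n\,s^2)$ pairs in all. Each pair takes constant time.

We claim that the derivations of $P$ correspond bijectively to the nonempty markings $\sigma$ of $P$, with $\val_d=f_P(\sigma,\cdot)$. By induction on the grammar, the productions for the pair $(P,P')$ generate, once each, the markings for which $P'$ is the smallest piece of the hierarchy that contains all marked nodes. Every nonempty marking has exactly one such $P'$. The values are correct by~\eqref{eq:join} and~\eqref{eq:skip}. Hence solutions correspond to answers, with the right costs.

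A solution with $k\ge1$ marked nodes has $k$ productions of kind~3, $k-1$ of kind~1, and at most $k$ of kind~2. So $|d|\le3\sz\sigma$. Each production of kind~3 names a mark and a position in a type. It lies below exactly one production of kind~2, which names the block. An array stored with that block gives the node of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
As $\T$ is fixed, rounding takes time $(\log n)^{O(1)}$ and gives integer costs of $O(\log n)$ bits. Lemmas~\ref{lem:grammar} and~\ref{lem:index} then give an $O(\log n)$-bit grammar and its option index in time $O(n)$. Apply Proposition~\ref{prop:core} with $\lambda=1$, followed by Lemma~\ref{lem:buffer}.
\end{proof}

\section{The implementation for unambiguous transducers}\label{sec:unamb}

Now let $\T$ be unambiguous and part of the input, and let $m=|\T|\cdot|w|$. The tables of Section~\ref{sec:fixed} are too large for preprocessing time $O(m)$. We use a grammar with $|S|=1$ whose productions are kept implicit. As in unranked enumeration~\cite{Bagan,ABJM}, a production jumps over a stretch of unmarked nodes.

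\head{The grammar.}
Let $e(v,q)$ be the least total transition cost of a partial run on the unmarked subtree of $v$ that has state $q$ at $v$. These values are computed bottom-up in time $O(m)$. We build an acyclic multigraph whose vertices are $A_0$, the pairs $(v,q)$, and certain \emph{exits}.

Take a node $v$ with label $a$ and children $v_1,\dots,v_r$, and a transition $\delta=(q,a,X,q_1\cdots q_r)$. Take also a set $J\subseteq\{1,\dots,r\}$, which stands for the children with a marked node in their subtree. If $\omega=\kappa(\delta)+\sum_{i\notin J}e(v_i,q_i)$ is finite, we add an edge of weight $\omega$ from $(v,q)$ in two cases.
\begin{itemize}
\item If $X=\emptyset$ and $J=\{i\}$, the edge goes to $(v_i,q_i)$.
\item If $X\ne\emptyset$ or $|J|=2$, it goes to a new exit. This exit stores $(X,v)$ and the right side $((v_i,q_i))_{i\in J}$.
\end{itemize}
The vertex $A_0$ has an edge of weight $I(q)$ to $(1,q)$ whenever $I(q)$ is defined. If the empty assignment is an answer, $A_0$ also has an edge of that cost to an exit with empty right side. The graph has size $O(m)$. The productions of a non-exit vertex $A$ are the paths from $A$ to an exit. Such a production has the right side of its exit, and its table is the weight of the path.

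For an exit, let $\beta$ be the sum of $\beta$ over its right side. For any other vertex $x$, let $\beta(x)$ be the minimum of $\omega+\beta(y)$ over its edges to vertices $y$. These values are computed bottom-up, and $\beta(A)=\beta_A$. Delete the vertices with $\beta=\infty$. Then delete those that cannot be reached from $A_0$ along edges and right sides. Every remaining path to an exit is now used by some solution.

\begin{lemma}\label{lem:unamb}
This grammar represents $(\T,w)$. Over any $\G$, an option index for it can be built in time $O(m)$.
\end{lemma}

\begin{proof}
A solution becomes a run of the same cost when the omitted subtrees are filled with cheapest unmarked partial runs. The run and its assignment determine the solution, because $J$ must be the set of children with a marked node in their subtree. Conversely, the run of any answer gives a solution by this rule. By unambiguity, filling in this solution returns the same run, and no other solution has the same assignment. So we have a cost-preserving bijection. In a solution for a nonempty assignment, each production marks a node or is binary, and so $|d|\le2\sz\sigma$.

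Two paths with the same endpoints would extend to two solutions with the same assignment. So a path is determined by its endpoints. We name each production by this pair, and we can write out the grammar in time $O(m^2)$ by a search from every vertex.

The index is Eppstein's representation of paths by their deviations from shortest paths~\cite{Eppstein}. Insert auxiliary vertices and edges of weight $0$ so that all out-degrees are at most two, and extend $\beta$ to them. At each non-exit choose an edge that attains $\beta$. The chosen edges form a forest whose roots are the exits. If $x$ has a second edge, with weight $\omega$ and head $y(x)$, give $x$ the key $\eta(x)=\omega+\beta(y(x))-\beta(x)\ge0$. Otherwise put $\eta(x)=\infty$. Build the heaps $H(x)$ by (H), and ignore their nodes of key $\infty$.

A production of $A$ corresponds to the sequence $x_1,\dots,x_k$ of vertices at which it takes the second edge. The sequences that occur are exactly those with $x_i\in H(y_{i-1})$ for all $i$, where $y_0=A$ and $y_i=y(x_i)$. The key of the production is $\gamma+\beta(A)+\sum_i\eta(x_i)$.

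The root of $\Opt(A,\gamma)$ is the empty sequence. The children of a sequence are obtained by replacing $x_k$ with one of its children in $H(y_{k-1})$, or by appending the root of $H(y_k)$. Every nonempty sequence has exactly one parent, the degree is bounded, and keys do not decrease. A record stores $A$, $\gamma$, the heap node of $x_k$ and the sum of the $\eta(x_i)$. The exit $z$ of the path is the forest root of $y_k$, which we precompute, and the weight of the path is $\beta(A)+\sum_i\eta(x_i)-\beta(z)$. All operations take constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combined}]
(a) Let $W$ bound the absolute values of the integers. Replace each tuple $(g_1,\dots,g_h)$ by $\sum_jg_jD^{h-j}$, where $D=2(n+1)W+1$. This preserves the order of the runs and gives an $O(\log m)$-bit grammar. Apply Lemma~\ref{lem:unamb}, Proposition~\ref{prop:core} with $\lambda=1$, and Lemma~\ref{lem:buffer}.

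(b) We may assume $t=O(m)$. Put $\lambda=\lceil\log t\rceil$. Rounding takes time $(t\log(2n+2))^{O(1)}=O(n+t^c)$ for an absolute constant $c$. It changes the tables of the grammar, but not its productions or their names. The result is a $b$-bit grammar with $b=O(t^3\log m)$, so $\log(b/\log m)=O(\lambda)$.

Let $\E_2$ round the costs, build the index, and run the lister of Proposition~\ref{prop:core}. It is $P$-fast and $R$-steady for $P=m+t^c$ and some $R=m^{O(t^3)}$ with $R\ge P$. If $t^c\le m$, it is $m$-fast. Otherwise $\log P=O(\lambda)$. In that case let $\E_1$ build the index over $\G$ and run the lister of Lemma~\ref{lem:batch}(b), and combine $\E_1$ with $\E_2$ by Lemma~\ref{lem:relay}. In both cases Lemma~\ref{lem:buffer} finishes the proof.

(c) Let $w$ have one node. Let $\T$ have one state and $t$ transitions with distinct nonempty marks and distinct costs, and let $I$ reuse one of these costs. Then $m=O(t)$, and the output sorts the costs. All $t!$ orders can occur, so some input needs $\Omega(t\log t)$ comparisons. Only $O(t)$ of them belong to the preprocessing, and there are $t$ answers.
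\end{proof}

\section{Conclusions}\label{sec:concl}

For a fixed MSO query on words or trees, ranking by an MSO cost function affects neither the preprocessing time nor the delay by more than a constant factor. This holds deterministically, for the whole enumeration, and after projection.

Two questions remain open. The lower bound in Theorem~\ref{thm:combined}(c) uses short inputs and counts a mark as one symbol. It does not rule out a delay independent of the query over arbitrary groups, if the preprocessing may depend more heavily on $\T$. We also do not know whether the long registers of Theorem~\ref{thm:combined}(b) can be avoided for the first polynomially many answers.

\begin{thebibliography}{99}\small
\bibitem{AHU} A. Aho, J. Hopcroft, J. Ullman. \emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.
\bibitem{ABCM} A. Amarilli, P. Bourhis, F. Capelli, M. Monet. Ranked enumeration for MSO on trees via knowledge compilation. ICDT 2024. arXiv:2310.00731.
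\bibitem{ABJM} A. Amarilli, P. Bourhis, L. Jachiet, S. Mengel. A circuit-based approach to efficient enumeration. ICALP 2017.
\bibitem{ALS} S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12, 1991.
\bibitem{Bagan} G. Bagan. MSO queries on tree decomposable structures are computable with linear delay. CSL 2006.
\bibitem{Bod} H. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{BGJR} P. Bourhis, A. Grez, L. Jachiet, C. Riveros. Ranked enumeration of MSO logic on words. ICDT 2021. arXiv:2010.08042.
\bibitem{CS} F. Capelli, Y. Strozecki. From amortized to worst case delay in enumeration algorithms. arXiv:2108.10208.
\bibitem{DKMP} J. Doleschal, B. Kimelfeld, W. Martens, L. Peterfreund. Weight annotation in information extraction. \emph{Log. Methods Comput. Sci.} 18(1), 2022.
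\bibitem{Eppstein} D. Eppstein. Finding the $k$ shortest paths. \emph{SIAM J. Comput.} 28, 1998.
\bibitem{EK} D. Eppstein, D. Kurz. $K$-best solutions of MSO problems on tree-decomposable graphs. IPEC 2017. arXiv:1703.02784.
\bibitem{FPS} N. Fischer, A. Polak, J. Schmidt. 3SUM is really hard: a real-to-integer reduction. arXiv:2610.10153, 2026.
\bibitem{FT} A. Frank, \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7, 1987.
\bibitem{Frederickson} G. Frederickson. An optimal algorithm for selection in a min-heap. \emph{Inf. Comput.} 104, 1993.
\bibitem{GMS} P. Gawrychowski, F. Manea, M. Schmid. Revisiting weighted information extraction: a simpler and faster algorithm for ranked enumeration. arXiv:2409.18563, 2024.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
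\bibitem{KR} D. Kirkpatrick, S. Reisch. Upper bounds for sorting integers on random access machines. \emph{Theor. Comput. Sci.} 28, 1984.
\bibitem{Lawler} E. Lawler. A procedure for computing the $K$ best solutions to discrete optimization problems and its application to the shortest path problem. \emph{Management Sci.} 18, 1972.
\bibitem{LLL} A. Lenstra, H. Lenstra, L. Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261, 1982.
\bibitem{Lohrey} M. Lohrey. Ranked MSO-enumeration over compressed words. arXiv:2606.03947, 2026.
\bibitem{MR} M. Mohri, M. Riley. An efficient algorithm for the $n$-best-strings problem. ICSLP 2002.
\bibitem{OAI} OpenAI. A low-space algorithm for worst-case Subset Sum. Preprint, github.com/openai/math, September 2026.
\bibitem{SS} R. Schroeppel, A. Shamir. A $T=O(2^{n/2})$, $S=O(2^{n/4})$ algorithm for certain NP-complete problems. \emph{SIAM J. Comput.} 10, 1981.
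\bibitem{TW} J. Thatcher, J. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Math. Syst. Theory} 2, 1968.
\end{thebibliography}

\appendix

\section{Applications}\label{app:appl}

\head{Document spanners.}
Fix a functional weighted variable-set automaton~\cite{DKMP} over the semiring $(\G\cup\{\infty\},\min,+)$. This covers the tropical semiring. It also covers the Viterbi semiring, through the multiplicative group of positive reals with the order reversed. Append an end symbol to the document, and merge each maximal sequence of variable operations and $\varepsilon$-transitions with the letter that follows it. The mark is the set of operations, and of several equal transitions we keep the cheapest. The result is a cost transducer whose answers encode the tuples of spans, with their weights. By Theorem~\ref{thm:fixed}, the tuples can be enumerated from best to worst with linear preprocessing and constant delay. Unlike in~\cite{BGJR,GMS}, the automaton need not be unambiguous.

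\head{Bounded treewidth.}
A structure of bounded treewidth over a fixed signature can be turned, in linear time, into a labelled binary tree whose nodes include its elements and in which its domain and relations are MSO-definable~\cite{Bod,ALS}. Substitute these definitions into $\varphi$ and $\alpha$, and restrict all variables and sums to the domain. Theorem~\ref{thm:main} then applies to such structures, with the elements numbered as in the tree.

\section{Proof of Proposition~\ref{prop:logic}}\label{app:logic}

A term $[\psi\mapsto g]$ equals $\Sigma z.\,[(\mathrm{root}(z)\wedge\psi)\mapsto g]$. So we may write $\alpha=\sum_i\Sigma z.\,[\psi_i\mapsto g_i]$. With new set variables $Z_i$, consider the formula
\[
\varphi\wedge\bigwedge_i\forall z.\,(z\in Z_i\leftrightarrow\psi_i).
\]
Its models, seen as trees whose labels include the marks, are recognized by a deterministic bottom-up automaton~\cite{TW}. Move the part of each mark that concerns $\bar Y$ and the $Z_i$ into the state of the node. Charge each transition the sum of those $g_i$ for which its node is in $Z_i$, and put $I=0$ on the accepting states. The sets $Z_i$ are determined by $\bar X$ and $\bar Y$. So the runs on $(w,\sigma)$ correspond bijectively to the $\sigma'$ with $(w,\sigma,\sigma')\models\varphi$, and the run for $\sigma'$ costs $\alpha(w,\sigma,\sigma')$. \qed

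\section{Proof of Lemma~\ref{lem:FT}}\label{app:FT}

Put $K=2^{t^2}(4N)^t$ and $D=4NK$. We use simultaneous approximation~\cite{LLL}: given rationals $a_1,\dots,a_t$, one finds in polynomial time integers $q,p_1,\dots,p_t$ with $1\le q\le K$ and $|qa_i-p_i|\le1/(4N)$. Integer multiples of group elements are computed by repeated doubling, and $|x|$ denotes $\max\{x,-x\}$.

If $g=0$, return $z=0$. Otherwise let $h=\max_i|g_i|$. By binary search, find integers $u_i\in[-D,D]$ with $u_ih\le Dg_i<(u_i+1)h$. Approximate the rationals $a_i=u_i/D$, and put $g_i'=qg_i-p_ih$. Then
\[
|Dg_i'|=\big|\,q(Dg_i-u_ih)+(qu_i-Dp_i)h\,\big|\le2Kh,
\]
and so $2N|g_i'|\le h$. For $\sum_i|c_i|\le N$ it follows that
\[
q\,(c\cdot g)=(c\cdot p)\,h+c\cdot g'\qquad\text{and}\qquad2\,|c\cdot g'|\le h.
\]
Hence $c\cdot g$ has the sign of $c\cdot p$ if this integer is nonzero, and the sign of $c\cdot g'$ otherwise. Compute $z'$ for $g'$ recursively, and return
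\[
z=(N\max_i|z_i'|+1)\,p+z'.
\]
Then $c\cdot z$ has the sign of $c\cdot p$ if this is nonzero, and the sign of $c\cdot z'$ otherwise, as required.

If $g_i\in\{0,h,-h\}$, then $a_i\in\{0,1,-1\}$, so $p_i=qa_i$ and $g_i'=0$. Thus $g'$ has fewer nonzero entries than $g$, and the recursion has depth at most $t$. Since $|p_i|\le K$, each level multiplies $1+\max_i|z_i|$ by at most $NK+1$. So $|z_i|\le(NK+1)^t$, which gives the stated length and running time. \qed

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

Assume that $c$ is an integer, fix $k\ge2$, and put $K=2^{\lceil N/(2k)\rceil}$ and $h=2ck$. Split the items evenly into $2k$ groups. For each group, list its at most $K$ subset sums that do not exceed the target. Write them in base $K$ as vectors in $\{0,\dots,K-1\}^h$. A choice of one entry per list meets the target exactly when its vector sum is one of at most $(2k)^h$ nonnegative vectors $z$, one for each possible sequence of carries. It therefore suffices to test a single $z$.

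Encode an entry $u$ of list $i$ by the factor $b_ia_1^{u_1}\cdots a_h^{u_h}$. All factors together have length $O(K^2)$. Let $x_i$ range over the positions with letter $b_i$. The coordinate $u_j$ of the entry chosen by $x_i$ is the number of letters $a_j$ in the factor that starts at $x_i$, so a weighted MSO formula can count it.

(a) Use $\Z^h$ with the lexicographic order. On the word for the first $k$ lists, a fixed query enumerates their vector sums $s_1$ in order. Do the same for the other $k$ lists, after replacing every $u_j$ by $K-1-u_j$, to obtain sums $s_2$. We look for a pair with $s_1-s_2=z-k(K-1)(1,\dots,1)$, and one merge of the two streams finds it. The time is $K^kN^{O(1)}=2^{N/2}N^{O(1)}$. Assuming $C\ge1$, the space is $O(K^{2C})=O(2^{CN/k})$. Take $k>C/\varepsilon$.

(b) Put all $2k$ lists in one word. Append a factor that encodes $z$, and $2h$ fresh letters, one for each coordinate and sign. Let the projected variable $y$ range over these fresh letters. Let $\alpha$ be the selected coordinate of the vector sum minus $z$, with the selected sign. The maximum of $\alpha$ over $y$ is nonnegative, and it is zero exactly when the sum equals $z$. So the first answer decides the test, in time $K^2N^{O(1)}=2^{N/k}N^{O(1)}$ for every fixed $k$. The textbook reduction from 3-SAT yields $c$-short instances for an absolute $c$, with $N$ linear in the number of variables and clauses. By the sparsification lemma~\cite{IPZ}, this contradicts the Exponential Time Hypothesis. \qed

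\end{document}
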